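\documentclass[11pt]{amsart}

\usepackage{latexsym,amssymb,enumerate}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\newtheorem{theorem}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title[Horn's problem over finite fields]{On Horn's problem over finite fields and products of semisimple classes in $GL$ and $GU$}
\author{Claude}
\date{Autonomous unpublished manuscript}


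\begin{abstract}
Horn's problem, in its multiplicative form, asks which singular values can occur for a product of two matrices with given singular values. Over the field of $q^2$ elements, the singular values of an invertible matrix $A$ are replaced by the similarity class of $A^*A$. We solve Horn's problem for semisimple classes over every finite field. We also determine, for all $k$, $n$ and $q$, which $k$-tuples of semisimple conjugacy classes of $\GL_n(q)$ or $\GU_n(q)$ contain elements with product $1$. In both problems there is a solution over the finite field exactly when there is one over its algebraic closure, and this is decided by the root system of a star-shaped quiver. There are no exceptions for small $q$. The proofs use ordinary plane curves and a congruence for the Frobenius character sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The singular values of a complex matrix describe its orbit under multiplication on both sides by unitary matrices. It is much harder to say how they behave under products. The possible singular values of $A$, $B$ and $AB$ are described by Horn's inequalities, by work of Klyachko and of Knutson and Tao \cite{Kl, KT}. The companion problem, on the eigenvalues of a product of unitary matrices, was solved by Agnihotri and Woodward and by Belkale \cite{AW, Bel}.

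Guralnick \cite{Gu} found the singular value decomposition over finite fields. For invertible matrices it says that the $\GU_n(q)\times \GU_n(q)$ orbit of $A \in \GL_n(q^2)$ is determined by the similarity class of $A^*A$, and that the classes which occur are those of $\GL_n(q)$. His method is to solve the problem over the algebraic closure using a tame quiver, and then to descend by the Lang--Steinberg theorem. The work arose from character bounds \cite{GLT}, one of whose main uses is to decide which elements lie in a product of conjugacy classes.

In this paper we solve the finite field versions of both product problems for semisimple classes. The relevant quiver is now usually wild, and the solutions over the algebraic closure vary in families, so the Lang--Steinberg theorem does not produce a rational solution. The Lang--Weil estimate can help only when $q$ is large compared with $n$. Nevertheless, it turns out that descent never fails.

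Throughout, $q$ is a power of a prime $p$ and $K$ is an algebraic closure of $\FF_q$. We write $A^{(q)}$ for the matrix obtained by raising the entries of $A$ to the $q$th power, and $A^*=(A^{(q)})^{\top}$. Our first result concerns singular values.

\begin{theorem}\label{horn}
Let $C_1, C_2, C_3$ be semisimple conjugacy classes of $\GL_n(q)$. The following are equivalent.
\begin{enumerate}
\item There are $A_1,A_2,A_3 \in \GL_n(q^2)$ with $A_1A_2A_3=1$ and with $A_i^*A_i$ similar to the elements of $C_i$.
\item There are $x_i \in C_i$ with $x_1x_2x_3=1$.
\item There are $x_i \in \GL_n(K)$, similar to the elements of $C_i$, with $x_1x_2x_3=1$.
\end{enumerate}
\end{theorem}

The next result makes these conditions explicit, and it also covers unitary groups and any number of factors. A \emph{type} of size $n\ge 1$ is a tuple $\alpha=(\mu_1,\ldots,\mu_k)$ of multisets in $K^{\times}$, each with $n$ elements. We write $\mu_i(a)$ for the multiplicity of $a$ in $\mu_i$, and put $|\alpha|=n$ and $\det\alpha=\prod_{i,a}a^{\mu_i(a)}$. Types are added by adding multiplicities. The eigenvalues of $k$ semisimple classes form a type. A type is a \emph{root} if its multiplicities give a root of the star-shaped quiver of Section \ref{quivers}.

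\begin{theorem}\label{main}
Let $G=\GL_n(q)$ or $\GU_n(q)$, and let $C_1,\ldots,C_k$ be semisimple conjugacy classes of $G$, of type $\alpha$. The following are equivalent.
\begin{enumerate}
\item There are $x_i \in C_i$ with $x_1\cdots x_k=1$.
\item There are $x_i \in \GL_n(K)$, similar to the elements of $C_i$, with $x_1\cdots x_k=1$.
\item $\alpha$ is a sum of roots, each of determinant $1$.
\end{enumerate}
\end{theorem}

So we know exactly which structure constants on semisimple classes are nonzero, both in the class algebras of $\GL_n(q)$ and $\GU_n(q)$ and in the Hecke algebra of the pair $(\GL_n(q^2),\GU_n(q))$.

There is a simple sufficient condition. Let $\supp(x)$ be the codimension of a largest eigenspace of $x$ over $K$.

\begin{corollary}\label{support}
Let $x_1,\ldots,x_k$ be semisimple elements of $G=\GL_n(q)$ or $\GU_n(q)$ with $\prod_i \det x_i=1$. If
$$
\supp(x_1)+\cdots+\supp(x_k)\ge 2n,
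$$
then some $G$-conjugates of $x_1,\ldots,x_k$ have product $1$. If also $k=3$ and $G=\GL_n(q)$, then their classes satisfy Theorem \ref{horn}(1).
\end{corollary}

The bound $2n$ cannot be lowered. Both theorems are false for classes that are not semisimple, for every $q$, and the additive analog of Theorem \ref{main} is false as well. Examples are given in Section \ref{remarks}.

We now describe earlier work. Over $\CC$, the equivalence of (2) and (3) in Theorem \ref{main} is due to Crawley-Boevey \cite{CB}. Our contribution is the passage to finite fields. There, rigid irreducible tuples descend by Lang's theorem (see \cite{StV}). Gow \cite{Go} used a congruence modulo $p$ to show that, in a finite simple group of Lie type, a product of two regular semisimple classes contains every nontrivial semisimple element. Orevkov \cite{Or} determined all class products in $\GL_n(q)$ and $\GU_n(q)$ for $n\le 3$. Character estimates \cite{GLT, LT} apply to arbitrary classes, and Thompson's conjecture has now been proved (see \cite{LWZ}). These estimates need the classes to be large, and they do not give a necessary and sufficient condition.

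The proof of Theorem \ref{horn} attaches a plane curve to a triple of matrices. This construction is classical. It was used for Horn's problem over $\CC$ by Speyer \cite{Sp}, following Vinnikov \cite{Vi}, and it is related to the Deligne--Simpson problem in work of Rains \cite{Ra}. We show that the relevant linear system always has a member over $\FF_q$ whose components are ordinary, and that such a curve has a Hermitian determinantal representation.

The proof of Theorem \ref{main} starts from the generating function of Hausel, Letellier and Rodriguez-Villegas \cite{HLR1}, which counts solutions for generic split classes. Versions for nonsplit classes and for nongeneric classes appear in \cite{Le, Scog}, and a unitary analog for tensor products appears in \cite{LR}. We derive the version that we need. A symmetry of this function, observed in \cite{HLR1}, exchanges the leading and trailing coefficients of its terms. We use this to show that the term attached to a root vanishes at no prime power.

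Section \ref{curves} treats singular values. Section \ref{quivers} collects facts about roots, and Section \ref{characters} contains the character calculation. The descent is completed in Section \ref{descent}. The last section gives a congruence for the number of solutions and the examples mentioned above.

\section{Hermitian Matrices and Plane Curves}\label{curves}

In this section subscripts are read modulo $3$. Fix semisimple classes $C_1,C_2,C_3$ of $\GL_n(q)$, of type $(\mu_1,\mu_2,\mu_3)$. For a triple $(h_1,h_2,h_3)$ of invertible matrices, set
$$
y_i=h_{i-1}^{-1}h_i .
$$
Then $y_1y_2y_3=1$, and every triple with product $1$ arises in this way.

\begin{lemma}\label{polygon}
Condition (1) of Theorem \ref{horn} holds if and only if there are invertible Hermitian matrices $h_1,h_2,h_3$ over $\FF_{q^2}$ such that each $y_i$ is similar to the elements of $C_i$.
\end{lemma}

\begin{proof}
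The invertible Hermitian matrices are the matrices $gg^*$ with $g\in\GL_n(q^2)$. The triples with $A_1A_2A_3=1$ are those of the form $A_i=g_{i-1}^{-1}g_i$. If $h_i=g_ig_i^*$, then $y_i=(g_{i-1}^*)^{-1}A_iA_i^*\,g_{i-1}^*$, which is similar to $A_i^*A_i$.
\end{proof}

Let $X_1,X_2,X_3$ be coordinates on $\PP^2$. For $a\in K^\times$, let $P_{i,a}$ be the point with $X_{i-1}=a$, $X_i=-1$ and $X_{i+1}=0$. Let $W$ be the space of forms $f$ of degree $n$ over $K$ such that
$$
\mult_{P_{i,a}}(f)\ge \mu_i(a)\quad\text{for all } i \text{ and } a .
$$
Let $W_0$ be the subspace of forms divisible by $X_1X_2X_3$. Both spaces are defined over $\FF_q$.

On the line $X_{i+1}=0$, a form $f\in W$ is a scalar multiple of $\prod_a (X_{i-1}+aX_i)^{\mu_i(a)}$. So if $f$ vanishes at one vertex of the coordinate triangle, then it vanishes on all three sides. Thus $W\setminus W_0$ consists of the forms in $W$ that vanish at no vertex.

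We will prove the following.

\begin{theorem}\label{curvecriterion}
Conditions (1) and (3) of Theorem \ref{horn} are each equivalent to $W\ne W_0$.
\end{theorem}

Recall that a smooth projective curve $C$ over $K$ is \emph{ordinary} if the Cartier operator is injective on its regular differentials. Equivalently, Frobenius is bijective on $H^1(C,\cO)$. Define an additive operator on polynomials by
$$
\kappa\Big(\sum_m c_mX^m\Big)=\sum_m c_{qm}^{1/q}X^m ,
$$
where $m$ runs over exponent vectors. It satisfies $\kappa(u^qv)=u\,\kappa(v)$.

\begin{lemma}\label{stable}
If $f\in W$, then $\Phi_f(g):=\kappa(f^{q-1}g)$ maps $W_0$ to itself.
\end{lemma}

\begin{proof}
The operator $\kappa$ takes forms of degree $qn$ to forms of degree $n$ and preserves divisibility by $X_1X_2X_3$. It remains to see that it takes multiplicity at least $q\mu$ at $P_{i,a}$ to multiplicity at least $\mu$.

Set $X_i=1$, so that the point is $(u,v)=(-a,0)$ with $u=X_{i-1}$ and $v=X_{i+1}$. Consider $(u+a)^rv^s$ with $r+s\ge q\mu$. It is killed by $\kappa$ unless $q$ divides $s$. In that case its image is divisible by $(u+a)^{\lfloor r/q\rfloor}v^{s/q}$, which has degree at least $\mu$.
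\end{proof}

The next result is the main step. The computation of the coefficient in its proof resembles those used to show that a generic hypersurface is ordinary (compare \cite{AS}).

\begin{propo}\label{ordinary}
If $W\ne W_0$, then there is $f\in W\setminus W_0$, defined over $\FF_q$, such that the normalization of every irreducible component over $K$ of the curve $f=0$ is ordinary.
\end{propo}

\begin{proof}
Choose $f_0\in W\setminus W_0$ over $\FF_q$ and fix a monomial order. Let $g_1,\ldots,g_r$ be the reduced echelon basis of $W_0$. So $g_i$ is defined over $\FF_q$ and is monic with leading monomial $X^{m_i}$, and this monomial occurs in no other $g_j$. Put $f_t=f_0+\sum_l t_lg_l$ and
$$
D(t)=\det\big(\text{coefficient of } X^{qm_j} \text{ in } f_t^{\,q-1}g_i\big)_{1\le i,j\le r}.
$$
This is a polynomial of degree at most $r(q-1)$. For $t\in\FF_q^r$, Lemma \ref{stable} shows that $D(t)$ is the determinant of $\Phi_{f_t}$ on the $\FF_q$-points of $W_0$.

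We claim that $\prod_l t_l^{q-1}$ has coefficient $1$ in $D$. A contribution to this coefficient consists of a permutation $\pi$ and, for each $i$, a choice of $q$ monomials with product $X^{qm_{\pi(i)}}$. One of these comes from $g_i$, and the other $q-1$ come from various $g_l$. Altogether each $g_l$ is used exactly $q$ times. The product of all the chosen monomials is $\prod_l X^{qm_l}$, so each of them must be a leading monomial.

Hence $m_{\pi(i)}$ is the average of $q$ of the vectors $m_l$, one of which is $m_i$. By convexity, $q\|m_{\pi(i)}\|^2$ is at most the sum of the squared lengths of these $q$ vectors. Summing over $i$ gives $q\sum_l\|m_l\|^2$ on both sides, so equality holds for every $i$. By strict convexity, the $q$ vectors all equal $m_i$, and $\pi(i)=i$. This proves the claim.

The sum of a monomial over $\FF_q^r$ is zero unless all its exponents are positive multiples of $q-1$. Therefore $\sum_{t\in\FF_q^r}D(t)=(-1)^r\neq 0$. So there is $t\in\FF_q^r$ such that, with $f=f_t$, the semilinear map $\Phi_f$ is injective on $W_0$.

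Let $f_1$ be an irreducible factor of $f$ over $K$, of degree $m$, and let $C$ be the normalization of the curve $f_1=0$. The Poincar\'e residue identifies the regular differentials on $C$ with the adjoint forms $B$ of degree $m-3$. These satisfy $\mult_P(B)\ge\mult_P(f_1)-1$ at every point $P$ \cite{Gor}. Put $b=X_1X_2X_3B$. By the formula of St\"ohr and Voloch \cite{SV}, the $q^{-1}$-linear power of the Cartier operator is given by $b\mapsto\kappa(f_1^{q-1}b)$. Now $b\,f/f_1\in W_0$, and
$$
\Phi_f(b\,f/f_1)=\kappa\big((f/f_1)^qf_1^{q-1}b\big)=(f/f_1)\,\kappa(f_1^{q-1}b).
$$
Thus the Cartier operator of $C$ is injective.
\end{proof}

For a curve over $\FF_q$ and the usual structure on its Jacobian, the following lemma is known \cite{BRR}. We need it for twisted structures too.

\begin{lemma}\label{theta}
Let $C$ be an ordinary curve of genus $g$, let $J=\Pic^{g-1}(C)$, and let $\Theta=\{L\in J: H^0(L)\ne0\}$. For any structure on $J$ over a finite field for which $\Theta$ is rational, $J$ has a rational point outside $\Theta$.
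\end{lemma}

\begin{proof}
We may assume that $g>0$. For a projective variety $Y$ over a finite field, the number of rational points is congruent modulo $p$ to the alternating trace of Frobenius on $H^*(Y,\cO)$ \cite{Fu}. Apply this to $J$ and to $\Theta$. The number of rational points outside $\Theta$ is then congruent to the alternating trace on $H^*(J,\cO(-\Theta))$.

Since $\Theta$ is a principal polarization, this cohomology is one dimensional and lies in degree $g$. It maps onto $H^g(J,\cO)$, because $\dim\Theta<g$, and so it is isomorphic to $H^g(J,\cO)$. Over $K$ the latter space is $\bigwedge^gH^1(C,\cO)$, on which Frobenius is bijective. So the trace is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvecriterion}]
Lemma \ref{polygon} shows that (1) implies (3). Suppose that (3) holds. Write $x_i=h_{i-1}^{-1}h_i$ and $M=\sum X_ih_i$. Then $M(P_{i,a})=h_{i-1}(a-x_i)$ has corank $\mu_i(a)$. Hence $\det M$ lies in $W$, and it vanishes at no vertex. So $W\ne W_0$.

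Now assume that $W\neq W_0$, and take $f$ as in Proposition \ref{ordinary}. For a sheaf $\cF$ of pure dimension one on $\PP^2$, let $\cF^{(q)}$ be its conjugate under $a\mapsto a^q$, and put
$$
T(\cF)=\mathcal{E}xt^1(\cF^{(q)},\omega_{\PP^2}).
$$
Let $Z$ be a component of $f=0$, let $e$ be the length of its Frobenius orbit, and let $\nu:C\to \PP^2$ be its normalization. Duality gives $\mathcal{E}xt^1(\nu_*L,\omega_{\PP^2})=\nu_*(\omega_C\otimes L^{-1})$. The involution $\iota:L\mapsto\omega_C\otimes L^{-1}$ of $J=\Pic^{g-1}(C)$ preserves $\Theta$. So $T^e$ acts on $J$ as the Frobenius map of a structure over $\FF_{q^e}$, namely the usual structure twisted by $\iota^e$. By Lemma \ref{theta}, there is $L$ with $H^0(L)=H^1(L)=0$ and $T^e(\nu_*L)\cong\nu_*L$.

Let $\cF$ be the direct sum of the sheaves $\bigoplus_{j=0}^{e-1}T^j(\nu_*L)$, one for each orbit of components, repeated according to the multiplicity of $Z$ in $f$. Then $T(\cF)\cong\cF$ and $H^0(\cF)=H^1(\cF)=0$. By \cite[Proposition 1.11]{Bea}, such a sheaf has a resolution
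$$
0\to\cO(-2)^n\xrightarrow{\ M\ }\cO(-1)^n\to\cF\to0,\qquad M=\sum X_ih_i .
$$
The triple $(h_i)$ is unique up to the action $h_i\mapsto gh_ig'^{\top}$ of $\GL_n(K)\times\GL_n(K)$.

The triple belonging to $T(\cF)$ is $(h_i^*)$. So the orbit of $(h_i)$ is stable under the map $h_i\mapsto h_i^*$. This map is compatible with the Frobenius map $(g,g')\mapsto(g'^{(q)},g^{(q)})$ of the connected group. By the Lang--Steinberg theorem the orbit contains a fixed point, and so we may assume that every $h_i$ is Hermitian. The $h_i$ are invertible because the support of $\cF$ avoids the vertices.

Finally, the fiber of $\nu_*L$ at a point $P$ has dimension $\mult_P(Z)$. Hence
$$
\dim\ker(a-y_i)=\operatorname{corank}M(P_{i,a})=\mult_{P_{i,a}}(f)\ge\mu_i(a).
$$
As $\sum_a\mu_i(a)=n$, the matrix $y_i$ is semisimple with eigenvalues $\mu_i$. Now (1) follows from Lemma \ref{polygon}.
\end{proof}

\section{Quivers}\label{quivers}

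From now on $k$ is fixed. By adding identity classes, we may assume that $k\ge3$. A \emph{solution} of type $\alpha$ is a tuple of semisimple matrices over $K$ with product $1$ whose eigenvalues are given by $\alpha$. We call $\alpha$ \emph{solvable} if it has a solution. A solution is a module for a free group, and its composition factors are again solutions.

For each $i$, choose a finite list $a_{i,1},a_{i,2},\ldots$ containing the $i$th eigenvalues of all the types under discussion. Form a star-shaped graph with $k$ arms. A type $\alpha$ of size $n$ gives the dimension vector with $n$ at the center and
$$
n-\mu_i(a_{i,1})-\cdots-\mu_i(a_{i,j})
$$
at the $j$th vertex of the $i$th arm. We call $\alpha$ a (real or imaginary) \emph{root} if this vector is a (real or imaginary) root of the associated Kac--Moody root system \cite[Chapter 5]{Kac}.

The reflection at a vertex of an arm interchanges two adjacent multiplicities. So this notion depends only on the multiplicities, and not on the lists. The invariant form is
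$$
(\alpha,\alpha')=(2-k)\,|\alpha|\,|\alpha'|+\sum_{i,a}\mu_i(a)\mu_i'(a).
$$
A real root $\gamma$ has $(\gamma,\gamma)=2$. The positive imaginary roots are the Weyl group images of the \emph{fundamental set}. This set consists of the nonzero nonnegative vectors with connected support whose product with every simple root is at most $0$.

\begin{lemma}\label{roots}
Let $\gamma$ and $\delta$ be types.
\begin{enumerate}
\item If $\gamma$ is a real root, $\delta$ is a root and $(\gamma,\delta)<0$, then $\gamma+\delta$ is a root.
\item If $\gamma$ and $\delta$ are imaginary roots, then so is $\gamma+\delta$.
\item If $\gamma=(\mu_1,\ldots,\mu_k)$ has size $n$ and $\sum_i(n-\max_a\mu_i(a))\ge2n$, then $\gamma$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the root string through $\delta$ in the direction $\gamma$.

For (2), note that the arms are of finite type. So every positive imaginary root has connected support containing the center. The Weyl group permutes these roots. Choose $w$ in the Weyl group for which $w\gamma+w\delta$ has least height. This vector has connected support, and so it lies in the fundamental set.

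For (3), list the multiplicities in decreasing order. The dimension vector then lies in the fundamental set.
\end{proof}

\begin{lemma}\label{scott}
Let $X$ be a solution of type $\alpha$ and $Y$ an irreducible solution of type $\beta$. If $(\alpha,\beta)>0$, then $Y$ is a composition factor of $X$.
\end{lemma}

\begin{proof}
Scott's inequality \cite{Sc}, applied to the module of linear maps from $X$ to $Y$, gives $\dim\Hom(X,Y)+\dim\Hom(Y,X)\ge(\alpha,\beta)$.
\end{proof}

These definitions make sense over any algebraically closed field. A type $\alpha$ is \emph{generic} if $\det\alpha=1$ and no type $\beta\ne\alpha$ contained in $\alpha$ has determinant $1$. We need the following result over $\CC$. The first statement is due to Crawley-Boevey \cite{CB}. The second is due to Hausel, Letellier and Rodriguez-Villegas, who prove smoothness in \cite{HLR1} and connectedness in \cite{HLR2}.

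\begin{theorem}\label{complex}
Let $\alpha$ be a generic type over $\CC$. Then $\alpha$ is solvable if and only if it is a root. In that case the variety of solutions is irreducible.
\end{theorem}

\section{Characters}\label{characters}

Let $Q=\pm q$. Put $G_n(Q)=\GL_n(q)$ if $Q>0$, and $G_n(Q)=\GU_n(q)$ if $Q<0$. Let $\sigma(a)=a^Q$ on $K^{\times}$, and let $\Gamma_e$ be the fixed group of $\sigma^e$, of order $|Q^e-1|$. The semisimple classes of $G_n(Q)$ correspond to the $\sigma$-stable multisets of size $n$.

For a $\sigma$-stable type $\alpha$ of size $n$, let $N_Q(\alpha)$ be the number of solutions of type $\alpha$ in $G_n(Q)^k$. For a $\sigma^e$-stable type $\beta$, put
$$
\Tr_e\beta=\beta+\sigma\beta+\cdots+\sigma^{e-1}\beta .
$$

We use symmetric functions as in \cite{Mac}, in $k$ alphabets $Y_1,\ldots,Y_k$. Let $s_\lambda[Y/(1-t)]$ be the result of substituting $p_m(Y)/(1-t^m)$ for the power sum $p_m$ in the Schur function $s_\lambda$. The specialization $s_\lambda[1/(1-t)]$ is a power of $t$ divided by a product of factors $1-t^h$. Set
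$$
\Omega_0=\sum_\lambda s_\lambda\Big[\frac1{1-t}\Big]^{2-k}\prod_{i=1}^ks_\lambda\Big[\frac{Y_i}{1-t}\Big],
$$
where the sum is over all partitions. Let $\psi_r$ be the ring endomorphism with $t\mapsto t^r$ and $p_m\mapsto p_{mr}$. Define $V=\sum_{n\ge1}V_n$, with $V_n$ of degree $n$ in each alphabet, by
$$
\log\Omega_0=\sum_{r\ge1}\psi_r(V)/r .
$$

Let $S$ be the disjoint union of the supports $S_1,\ldots,S_k$ of the multisets in a type $\alpha$. Let $w$ be a permutation of $S$ preserving each $S_i$ and the multiplicities. Define $v_{\alpha,w}(t)$ to be the coefficient of the monomial $y^\alpha$ in $V$ after the substitution
\begin{equation}\label{subst}
p_m(Y_i)\mapsto\sum_{s\in S_i,\ w^ms=s}y_sy_{ws}\cdots y_{w^{m-1}s}.
\end{equation}
It depends only on the multiplicities and on $w$.

\begin{lemma}\label{integral}
The function $v=v_{\alpha,w}$ has the form $P(t)/(t^b\prod_j(1-t^{h_j}))$ with $P\in\ZZ[t]$. Moreover, $v(1/t)=t^{2|\alpha|}v(t)$.
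\end{lemma}

\begin{proof}
M\"obius inversion shows that $v$ has this form with $P\in\QQ[t]$. So it is enough to show that $v\in\ZZ((t))$.

The series $\Omega_0$ has constant term $1$ and coefficients in $\ZZ((t))$. It is therefore a product of factors $(1-t^jM)^{-c_{j,M}}$, where $M$ runs over the nonconstant monomials in the alphabets and $c_{j,M}\in\ZZ$. For each $M$ the exponents $j$ are bounded below. Then $V=\sum c_{j,M}t^jM$. The substitution \eqref{subst} takes the generating series in $u$ of the complete symmetric functions to $\prod_O(1-u^{|O|}\prod_{s\in O}y_s)^{-1}$, where $O$ runs over the orbits of $w$ on $S_i$. So it preserves integrality.

For the last statement, let $\lambda'$ be the conjugate partition. Then
$$
s_\lambda[Y/(1-t^{-1})]=(-t)^{|\lambda|}s_{\lambda'}[Y/(1-t)].
$$
So replacing $t$ by $1/t$ multiplies the part of $\Omega_0$ of degree $n$ by $t^{2n}$. Both operations commute with every $\psi_r$, and hence the same is true of $V$.
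\end{proof}

Take variables $z_{i,a}$ for $1\le i\le k$ and $a\in K^\times$, and write $z^\alpha=\prod z_{i,a}^{\mu_i(a)}$. Define $\Omega$ by
\begin{equation}\label{log}
\log\Omega=\sum_{e\ge1}\frac{|Q^e-1|}{e}\sum_{\substack{\sigma^e\beta=\beta\\ \det\beta=1}}v_{\beta,\sigma^e}(Q^e)\,z^{\Tr_e\beta}.
\end{equation}

\begin{propo}\label{count}
Let $\alpha$ be a $\sigma$-stable type of size $n$, and let $\Omega_\alpha$ be the coefficient of $z^\alpha$ in $\Omega$. Then
$$
N_Q(\alpha)=\pm\,|G_n(Q)|\,q^{c(\alpha)}\,\Omega_\alpha,\qquad c(\alpha)=(k-2)\binom n2-\sum_{i,a}\binom{\mu_i(a)}2 .
$$
\end{propo}

\begin{proof}
Let $G=G_n(Q)$, and let $\St$ be its Steinberg character. For a class function $\chi$ and a semisimple element $x$, put
$$
\chi[x]=\chi(x)\St(x)/|C_G(x)|.
$$
Recall that $\St(x)=\pm|C_G(x)|_p$. If $x_1,\ldots,x_k$ represent the classes of $\alpha$, then the Frobenius formula becomes
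\begin{equation}\label{frobenius}
N_Q(\alpha)=\pm\,|G|\,q^{c(\alpha)}\sum_{\chi\in\mathrm{Irr}(G)}\chi[1]^{2-k}\prod_{i=1}^k\chi[x_i].
\end{equation}
Each summand is unchanged if $\chi$ is replaced by $-\chi$.

A maximal torus of $G$ has the form $T=\prod_j\Gamma_{d_j}$ with $\sum d_j=n$. Let $\theta=\prod\theta_j$ be a character of $T$. By \cite[Proposition 7.3]{DL}, we have $\St\cdot R_T^\theta=\epsilon_G\epsilon_T\,\mathrm{Ind}_T^G\theta$, with the usual signs given by the relative ranks. For both signs of $Q$ one has $\epsilon_G\epsilon_T/|T|=\eta\prod_j(1-Q^{d_j})^{-1}$, where $\eta=\pm1$ is independent of $T$. Let $z^x$ be the monomial in variables $z_a$ which records the eigenvalues of $x$. Summing over the semisimple classes gives
\begin{equation}\label{torus}
\sum_xR_T^\theta[x]\,z^x=\eta\prod_j\frac1{1-Q^{d_j}}\sum_{a\in\Gamma_{d_j}}\theta_j(a)\,z_az_{\sigma a}\cdots z_{\sigma^{d_j-1}a}.
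\end{equation}

We now recall the irreducible characters of $G$ \cite{LS}. Identify each character of $\Gamma_d$ with its pullbacks under the norm maps $\Gamma_{md}\to\Gamma_d$, and consider the $\sigma$-orbits $\varphi$ on the resulting set. An orbit of length $d$ consists of characters of $\Gamma_d$. Choose partitions $\lambda(\varphi)$ with $\sum|\varphi|\,|\lambda(\varphi)|=n$. Expand $\prod_\varphi s_{\lambda(\varphi)}$ in power sums, using a separate alphabet for each $\varphi$. Then replace each product $\prod_jp_{m_j}(\varphi_j)$ by $R_T^\theta$, where $T=\prod_j\Gamma_{m_j|\varphi_j|}$ and $\theta_j\in\varphi_j$. Up to sign, the resulting class functions are the distinct irreducible characters of $G$.

By \eqref{torus}, the sum in \eqref{frobenius} is therefore the coefficient of $z^\alpha$ in $\prod_\varphi\Omega_0(\varphi)$. Here, for an orbit $\varphi$ of length $d$ containing $\theta$, the series $\Omega_0(\varphi)$ is obtained from $\Omega_0$ by
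$$
t\mapsto Q^d,\qquad p_m(Y_i)\mapsto\sum_{a\in\Gamma_{md}}\theta(a)\,z_{i,a}z_{i,\sigma a}\cdots z_{i,\sigma^{md-1}a}.
$$
The sign $\eta$ occurs to the power $k+(2-k)$ and so disappears.

Now take logarithms. Consider the term $\psi_r(V)/r$ for the orbit $\varphi$, and put $e=rd$. Viewing $\theta$ as a character of $\Gamma_e$, this term is
$$
\frac de\sum_{\sigma^e\beta=\beta}\theta(\det\beta)\,v_{\beta,\sigma^e}(Q^e)\,z^{\Tr_e\beta}.
$$
The orbits whose length divides $e$ partition the characters of $\Gamma_e$. Summing over them and using orthogonality gives \eqref{log}.
\end{proof}

If $\alpha$ is generic, then only the term with $e=1$ and $\beta=\alpha$ in \eqref{log} contributes to $\Omega_\alpha$. So in that case
\begin{equation}\label{generic}
N_Q(\alpha)=\pm\,|G_n(Q)|\,q^{c(\alpha)}\,|Q-1|\,v_{\alpha,\sigma}(Q).
\end{equation}
We use this for one large prime to obtain information about all primes.

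\begin{propo}\label{nonzero}
If $\alpha$ is not a root, then $v_{\alpha,w}=0$. If $\alpha$ is a root, then the lowest coefficient of $v_{\alpha,w}\in\ZZ((t))$ is $\pm1$, and $v_{\alpha,w}(Q)\neq0$ for every integer $Q$ with $|Q|\ge2$.
\end{propo}

\begin{proof}
Regard $\alpha$ as a vector in $\ZZ^S$, and write $\alpha=g\alpha_0$ with $\alpha_0$ primitive. Let $\zeta$ be a primitive $g$th root of unity. Let $\mathcal P$ be the subscheme of the torus $\mathbb G_m^S$ over $\ZZ[\zeta,1/g]$ defined by
$$
\prod_s a_s^{\alpha_0(s)}=\zeta .
$$
It is a translate of a subtorus, so it is irreducible and has geometrically irreducible fibers.

A character of $\mathbb G_m^S$ which is not a multiple of $\alpha_0$ is nonconstant on these fibers. Also $\zeta^j\ne1$ for $0<j<g$. So on a dense open subset of $\mathcal P$, the $a_s$ with $s$ in any one $S_i$ are distinct, and they form a generic type with the same multiplicities as $\alpha$. Apply Theorem \ref{complex} at the generic point of $\mathcal P$. By constructibility, there is a smaller dense open subset $\mathcal U$ over whose geometric points the variety of solutions is irreducible if $\alpha$ is a root, and empty otherwise.

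Choose a prime $\ell\equiv1\pmod g$ such that $\mathcal U$ meets a fiber of $\mathcal P$ of characteristic $\ell$. This fiber is defined over $\FF_\ell$, and we twist its Frobenius map by $w$. By the Lang--Weil estimate, for some power $q_1$ of $\ell$ there is a point of $\mathcal U$ with $a_{ws}=a_s^{q_1}$ for all $s$. This point gives a generic tuple of semisimple classes of $\GL_n(q_1)$.

Let $j$ run over the positive integers congruent to $1$ modulo the order of $w$. The Frobenius map of $\FF_{q_1^j}$ permutes the eigenvalues as $w$ does, so \eqref{generic} expresses the number of solutions over this field in terms of $v_{\alpha,w}(q_1^j)$. If $\alpha$ is not a root, then all these numbers are zero, and so $v_{\alpha,w}=0$. If $\alpha$ is a root, then they are asymptotic to $q_1^{jd}$, where $d$ is the dimension of the variety of solutions. Since $|\GL_n(q)|$ is a monic polynomial in $q$, the leading coefficient of $v_{\alpha,w}$ at $t=\infty$ is $\pm1$.

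By Lemma \ref{integral}, the lowest coefficient at $t=0$ is then also $\pm1$. So the lowest nonzero coefficient of the numerator $P\in\ZZ[t]$ is $\pm1$. Any nonzero integer root of $P$ divides this coefficient.
\end{proof}

\section{Descent}\label{descent}

Call a $\sigma$-stable type \emph{$Q$-solvable} if $N_Q(\alpha)\ne0$. The inductions below are on the size, for all values of $Q$ at once.

\begin{lemma}\label{sums}
A sum of $Q$-solvable types is $Q$-solvable. If $\beta$ is $Q^e$-solvable, then $\Tr_e\beta$ is $Q$-solvable.
\end{lemma}

\begin{proof}
For the first statement use $G_m(Q)\times G_{m'}(Q)\le G_{m+m'}(Q)$. For the second, note that $G_m(Q^e)$ embeds in $G_{me}(Q)$ as the fixed group of a Levi subgroup $\GL_m^e$ whose factors are permuted cyclically. Under this embedding, an eigenvalue $a$ is replaced by $a,\sigma a,\ldots,\sigma^{e-1}a$.
\end{proof}

\begin{propo}\label{rootcase}
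A $\sigma$-stable root of determinant $1$ is $Q$-solvable.
\end{propo}

\begin{proof}
By Proposition \ref{nonzero}, it suffices to prove the following: if $\alpha$ is $\sigma$-stable, $\det\alpha=1$ and $v_{\alpha,\sigma}(Q)\ne0$, then $\alpha$ is $Q$-solvable. Let $\alpha$ be a counterexample of least size.

By Proposition \ref{count}, every nonconstant monomial of $\Omega$ belongs to a $Q$-solvable type. These types are closed under addition, so the same is true of $\log\Omega$. Hence the coefficient of $z^\alpha$ in \eqref{log} is zero.

The term with $e=1$ contributes $|Q-1|\,v_{\alpha,\sigma}(Q)\ne0$ to this coefficient. So there must be another nonzero contribution. That is, $\alpha=\Tr_e\beta$ for some $e>1$ and some $\sigma^e$-stable $\beta$ with $\det\beta=1$ and $v_{\beta,\sigma^e}(Q^e)\ne0$. By minimality $\beta$ is $Q^e$-solvable. Then $\alpha$ is $Q$-solvable by Lemma \ref{sums}, a contradiction.
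\end{proof}

\begin{corollary}\label{geometric}
A type is solvable if and only if it is a sum of roots of determinant $1$.
\end{corollary}

\begin{proof}
A root of determinant $1$ is solvable, by Proposition \ref{rootcase} applied over a finite field containing its eigenvalues. So any sum of such roots is solvable.

Conversely, let $\alpha$ be solvable. Take $Q>0$ such that $\FF_Q$ contains the eigenvalues and the entries of a solution. Then $\Omega_\alpha\ne0$, and $\sigma$ acts trivially on the support of $\alpha$. By \eqref{log}, $\alpha$ is a sum of types $\beta$ with $\det\beta=1$ and $v_{\beta,1}\ne0$. These are roots by Proposition \ref{nonzero}.
\end{proof}

The decomposition just found need not be stable under $\sigma$. The next lemma deals with this.

\begin{lemma}\label{peel}
Let $\alpha$ be a solvable $\sigma$-stable type which is not a root. Then $\alpha=\Tr_e\beta+\alpha'$ for some $e\ge1$, where $\beta$ is solvable and $\sigma^e$-stable, $|\beta|<|\alpha|$, and $\alpha'$ is either zero or a solvable type.
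\end{lemma}

\begin{proof}
Write $\alpha$ as a sum of roots of determinant $1$, with as few terms as possible. There are at least two terms. By Lemma \ref{roots}(2), one of them, say $\gamma$, is real. By Lemma \ref{roots}(1) and minimality, $\gamma$ has nonnegative product with each of the other terms. So $(\alpha,\gamma)\ge2$.

Now $\gamma$ is solvable and $|\gamma|<|\alpha|$. Some composition factor $Y$ of a solution of type $\gamma$ therefore has a type $\beta$ with $(\alpha,\beta)>0$. Let $e$ be the length of the $\sigma$-orbit of $\beta$. Apply the automorphism $x\mapsto x^{(q)}$ to $Y$ repeatedly if $Q>0$, or the automorphism $x\mapsto(x^*)^{-1}$ if $Q<0$. This gives irreducible solutions of the distinct types $\beta,\sigma\beta,\ldots,\sigma^{e-1}\beta$.

Since $\alpha$ is $\sigma$-stable, $(\alpha,\sigma^j\beta)=(\alpha,\beta)>0$ for every $j$. By Lemma \ref{scott}, these $e$ nonisomorphic modules are all composition factors of a given solution of type $\alpha$. The direct sum of the remaining composition factors has type $\alpha'=\alpha-\Tr_e\beta$.
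\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and Corollary \ref{geometric} shows that (2) and (3) are equivalent. It remains to prove that a solvable $\sigma$-stable type $\alpha$ is $Q$-solvable. We have $\det\alpha=1$, so if $\alpha$ is a root this is Proposition \ref{rootcase}.

Otherwise, write $\alpha=\Tr_e\beta+\alpha'$ as in Lemma \ref{peel}. Then $\alpha'$ is $\sigma$-stable. By induction, $\beta$ is $Q^e$-solvable, and $\alpha'$ is zero or $Q$-solvable. Now apply Lemma \ref{sums}.
\end{proof}

Theorem \ref{horn} follows from Theorems \ref{curvecriterion} and \ref{main}. Corollary \ref{support} follows from Theorems \ref{horn} and \ref{main} together with Lemma \ref{roots}(3).

\section{Further Remarks}\label{remarks}

For generic eigenvalues, the argument gives a congruence.

\begin{propo}
Let $C_1,\ldots,C_k$ be semisimple classes of $G=\GL_n(q)$ or $\GU_n(q)$ whose type $\alpha$ is a generic root. Then the number of $G$-orbits on the tuples in $C_1\times\cdots\times C_k$ with product $1$ is congruent to $\pm1$ modulo $q$.
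\end{propo}

\begin{proof}
Every solution is absolutely irreducible, so $G/Z(G)$ acts freely on the solutions. By \eqref{generic}, the number of orbits is $\pm E(Q)$, where
$$
E(t)=t^{c(\alpha)}(t-1)^2v_{\alpha,\sigma}(t).
$$
The variety of solutions of a generic root has dimension $n^2+1-(\alpha,\alpha)$ \cite{HLR1}. So the proof of Proposition \ref{nonzero} shows that $E$ has degree $d=2-(\alpha,\alpha)$ at infinity. Since $d=2c(\alpha)+2-2n$, Lemma \ref{integral} gives $E(t)=t^dE(1/t)$. Thus $E$ is regular at $t=0$ and $E(0)=\pm1$. Its denominator is a product of factors $1-t^h$, and the result follows.
\end{proof}

The bound in Corollary \ref{support} is sharp. Let $q$ be odd and $n=2m\ge4$. Let $x_1=x_2$ be an involution with both eigenspaces of dimension $m$. Let $x_3$ be a regular semisimple element of determinant $1$ which is not similar to its inverse. The supports add up to $2n-1$. There is no solution, because a product of two involutions is similar to its inverse.

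Semisimplicity cannot be dropped, however large $q$ is. Let $C$ be a class of $\GL_2(q)$ with irreducible characteristic polynomial, and let $u\neq1$ be unipotent. For $x$ similar to the elements of $C$, the matrices $x$ and $ux$ have the same trace exactly when $x$ preserves the fixed line of $u$. This can happen over $K$, but it cannot happen over $\FF_q$. So the triple consisting of the class of $u$, the class $C$ and the class $C^{-1}$ has a solution over $K$ and none over $\FF_q$.

Theorem \ref{main} also has no analog for sums that is valid for all $q$. Over $\FF_2$ there are exactly two $2\times2$ matrices with characteristic polynomial $t^2+t+1$, and a sum of three such matrices is again one of the two. So this sum is never an idempotent of rank one. Over the algebraic closure it can be. Indeed, let $B_1,B_2,B_3$ vary over the matrices with this characteristic polynomial, and let $E$ be an idempotent of rank one. Then each of $B_1+B_2$ and $E+B_3$ can be made a nonscalar matrix of trace $0$ and any prescribed determinant, and such matrices are similar.

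We have not proved Theorem \ref{horn} for more than three factors. We also leave open the determination of the products of arbitrary classes, which by the example above must involve a further rationality condition.

\end{document}
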